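\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\IHOL}{\mathrm{IHOL}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Onn}{\Omega_{\neg\neg}}
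\newcommand{\sg}{\operatorname{sg}}
\newcommand{\wf}{\operatorname{wf}}
\newcommand{\sv}{\operatorname{sv}}
\newcommand{\rz}{\Vdash}
\newcommand{\ev}{\Downarrow}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\gra}{\mathsf{graph}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[Projectivity of $1$ in the free topos with choice]{Projectivity of $1$ in the free topos\\ with choice at all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Intuitionistic higher-order logic keeps the existence and disjunction properties when one adds the axiom of choice over every finite type, with arbitrary codomain. In categorical terms, the terminal object of the free topos is still an indecomposable projective after all finite types are made internally projective. The same holds for choice over all objects generated from $N$ and the $\neg\neg$-sheaves by $\Sigma$, $\Pi$, $W$ and identity types, with or without dependent choice.

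This extends the higher-order case of Friedman and \v{S}\v{c}edrov's theorem on dependent choice. The proof is a realisability interpretation whose programs compute with actual sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Bishop's book of 1967 contains a well-known claim \cite[p.~9]{Bis67}:
\begin{quote}
A choice function exists in constructive mathematics, because a choice is implied by the very meaning of existence.
\end{quote}
In a topos this cannot be taken literally, since the full axiom of choice implies excluded middle \cite{Dia75}. What can be defended is choice over particular domains: the natural numbers $N$, Baire space $N^N$, the other finite types, and more generally the types of Martin-L\"of's theory \cite{Acz82,Acz86}. But that defence is predicative, and a topos has power objects. If we postulate a function choosing a \emph{set} for each point of Baire space, have we postulated something that we cannot construct?

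The usual test is the \emph{existence property}: whenever a theory proves that something exists, it should prove this of some definable thing. Intuitionistic higher-order logic ($\IHOL$) passes the test. Other accepted constructive systems, including the set theories IZF and CZF, fail it \cite{FS85,Swa14}.

For choice over $N$ there are two positive results. Makkai's theorem, recently written up by Forssell, Lumsdaine and Swan \cite{FLS26}, says that $\IHOL$ is closed under the \emph{rule} of countable choice. Friedman and \v{S}\v{c}edrov \cite{FS83} showed that the existence property survives the addition of the \emph{axiom} of dependent choice. For choice axioms at higher types, the existence theorems we know of only supply witnesses of finite type.

We show that the existence property holds in full for $\IHOL$ with the axioms
\[
 \forall x{:}\sigma\ \exists y{:}Y\ \varphi(x,y)\ \to\ \exists f{:}Y^\sigma\ \forall x{:}\sigma\ \varphi(x,f(x)),
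\]
where $\sigma$ is any finite type, $Y$ is any type at all, and $\varphi$ may have parameters. In fact $\sigma$ may range over a much larger class, the \emph{almost negative} objects. This class contains $N$ and all $\neg\neg$-sheaves, and is closed under $\Sigma$, $\Pi$, $W$ and identity types. Dependent choice, Markov's principle and decidable bar induction may be added too. All these theories also have the disjunction property.

\subsection*{Proof sketch}

The natural first attempt is Freyd's gluing argument. This requires the Freyd cover of the syntactic topos to satisfy the axioms, and it does not satisfy even countable choice. Each function $g\colon\mathbb N\to 2$ gives a cover of $N$ there, by gluing the graph of $g$ to the projection $N\times 2\to N$. A section of this cover would define $g$, and only countably many functions are definable.

So we turn to realisability with truth. In its usual higher-order form, a realiser of $\exists x\,\varphi(x)$ records nothing about $x$ when $x$ is a set. There is a good reason for this. Sets are interpreted by families of sets of realisers, so there are more interpreted sets than realisers.

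With truth, however, an interpreted set has two parts: an ordinary set, and an \emph{enrichment} saying what realises membership in it. Only the enrichment is too large to record. A given proof mentions finitely many types, so we can let realisers be programs containing the ordinary elements of those types as constants, and let a realiser of $\exists x\,\varphi(x)$ return the ordinary part of its witness. Comprehension is realised by an instruction that forms a subset. Choice is realised by an instruction that runs a program on all elements of a set and returns the resulting graph. Evaluation is infinitary, but it is deterministic and definable in $\IHOL$. A proof of $\exists x\,\varphi(x)$ yields a finite program, and ``the output of this program'' is then a definition of a witness.

To realise choice over a subset $A$ of a type, we must make the chosen element depend only on $s\in A$, and not on the realiser of ``$s\in A$''. Almost negative objects are designed so that this realiser can be reconstructed from $s$ alone.

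The reconstruction consults an oracle for $s$. This does no harm to definability, but it threatens the disjunction property, which needs numerical outputs to be effectively computable. We therefore realise formulas by inhabited \emph{sets} of programs that share their witnesses. One such set can contain both the program that consults the oracle and the programs that read the same answers off a given realiser. We use the first to form the graph of a choice function, and the others to apply it.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes the logic and recalls some facts about sheaves. Section~\ref{sec:an} introduces almost negative objects, proves their closure properties, and defines the theories we treat. Section~\ref{sec:real} sets up the realisability interpretation and proves it sound for $\IHOL$. Section~\ref{sec:main} realises the new axioms and deduces the main results (Theorems~\ref{thm:ep} and~\ref{thm:dp}, Corollaries~\ref{cor:topos} and~\ref{cor:logic}). We close with a comparison to earlier work.

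\section{Preliminaries}\label{sec:prelim}

All toposes have a natural numbers object $N$. Our metatheory is ZFC, though we only use its strength to know that the axioms under study hold in $\mathrm{Set}$.

\subsection{Higher-order logic}

It is convenient to use a relational presentation of $\IHOL$. The \emph{types} are $N$ and the \emph{relation types} $\pow(X_1\times\dots\times X_k)$, where $k\ge0$ and the \emph{components} $X_i$ are types. The terms are the variables and the numerical terms built from them by $0$ and $n+1$. Atomic formulas are $m=n$, for numerical terms, and $R(\vec x)$, for a variable $R$ and terms $\vec x$. Formulas are built using $\bot,\wedge,\vee,\to,\forall,\exists$. At a relation type, $R=R'$ abbreviates $\forall\vec x\,(R(\vec x)\leftrightarrow R'(\vec x))$. An equation between tuples is a conjunction, read as $0=0$ for empty tuples.

The logic is intuitionistic, and the axioms are the universal closures of the following.
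\begin{description}
\item[Numbers] Equality on $N$ is an equivalence relation, $m=n\leftrightarrow m+1=n+1$, and $\neg(n+1=0)$.
\item[Induction] $U(0)\wedge\forall n\,(U(n)\to U(n+1))\to\forall n\,U(n)$.
\item[Extensionality] $R(\vec x)\wedge\vec x=\vec x'\to R(\vec x')$.
\item[Comprehension] $\exists R\,\forall\vec x\,(R(\vec x)\leftrightarrow\varphi(\vec x,\vec z))$, with $R$ not free in $\varphi$.
\end{description}

A \emph{theory} $T$ is an extension of $\IHOL$ by sentences of this language. Its syntactic topos $\cF_T$ has formulas in context as objects and provably functional relations as arrows. For $T=\IHOL$ this is the free topos $\cF$; see \cite[Part~II]{LS86}. Every object of $\cF_T$ embeds in a type. When reasoning in $T$ we freely quantify over objects of $\cF$, as in the internal language of any topos.

\subsection{Projectivity and choice}

An object is \emph{projective} if every epimorphism onto it splits. Thus $1$ is projective in $\cF_T$ exactly when $T$ has the \emph{existence property}: whenever $T$ proves a sentence $\exists x\,\varphi(x)$, there is a formula $\delta(x)$ such that
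\[T\vdash\exists!x\,\delta(x)\wedge\forall x\,(\delta(x)\to\varphi(x)).\]
The \emph{numerical existence property} asks that for $x$ of type $N$ the witness can be taken to be a numeral. It implies the \emph{disjunction property}: if $T$ proves a disjunction of sentences, then it proves one of them. For consistent $T$, this last says that $1$ is indecomposable.

Write $\sv(G)$ for $\forall s\,\forall y\,\forall y'\,(G(s,y)\wedge G(s,y')\to y=y')$. For a formula $A(s)$ and a type $Y$, let $\Ch_Y(A)$ be the following formula, with $y$ of type $Y$:
\begin{multline*}
\forall R\,\Bigl(\forall s\,\bigl(A(s)\to\exists y\,R(s,y)\bigr)\to{}\\
\exists G\,\bigl(\sv(G)\wedge\forall s\,(A(s)\to\exists y\,(G(s,y)\wedge R(s,y)))\bigr)\Bigr).
\end{multline*}
For a family $(A_i)_{i\in I}$, that is, an arrow $A\to I$, the \emph{axiom of choice over $A$} is the scheme $\AC(A)$ consisting of the sentences $\forall i{\in}I\ \Ch_Y(A_i)$ for all types $Y$. Since objects embed in types, it supplies choice functions with values in any object. It says that $A$ is internally projective in the slice over $I$.

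\emph{Dependent choice}, $\DC$, is the following scheme, for $x,y$ of any one type:
\begin{multline*}
\forall U\,\forall R\,\forall x_0\,\Bigl(U(x_0)\wedge\forall x\,\bigl(U(x)\to\exists y\,(U(y)\wedge R(x,y))\bigr)\to{}\\
\exists G\,\bigl(\sv(G)\wedge G(0,x_0)\wedge\forall n\,\exists x\,\exists y\,(G(n,x)\wedge G(n+1,y)\wedge R(x,y))\bigr)\Bigr).
\end{multline*}

\subsection{Double negation}

The words \emph{closed}, \emph{separated} and \emph{sheaf} always refer to the double negation topology. Closed subobjects are classified by $\Onn$, and we regard $\Onn^X$ as the object of closed subsets of $X$. We need the following standard facts; for background see \cite[A4.3--4.5]{Joh02}.

\begin{fact}\label{fact:sheaves}
In any topos $\cE$:
\begin{enumerate}[(1)]
\item Each $\Onn^X$ is a sheaf. A subobject of a sheaf is separated, and is a sheaf exactly when it is closed.
\item A separated object $A$ embeds in $\Onn^A$ by singletons. Its closure in any sheaf containing it is its sheafification.
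\item Pullbacks and dependent products preserve sheaves in slices. If $S$ is a sheaf and $S'\to S$ is a sheaf in $\cE/S$, then $S'$ is a sheaf.
\end{enumerate}
\end{fact}

\section{Almost negative objects}\label{sec:an}

Work in a topos $\cE$. For $u\in\pow N$ and $r\in\pow(Z\times Z)$, put
\begin{align*}
\sg(u)&:\equiv\exists n\,\bigl(\neg\neg u(n)\wedge\forall m\,(\neg\neg u(m)\to m=n)\bigr),\\
\wf(r)&:\equiv\forall U\,\Bigl(\forall x\,\bigl(\forall y\,(r(y,x)\to U(y))\to U(x)\bigr)\to\forall x\,U(x)\Bigr).
\end{align*}
The first says that the closure of $u$ is a singleton, whose element we denote by $n_u$. The second says that $r$ is well-founded.

\begin{definition}\label{def:an}
A subobject $A\subseteq S$ is \emph{almost closed} if there are an object $Z$ and subobjects $B\subseteq S\times\pow N$ and $C\subseteq S\times\pow(Z\times Z)$ with
\[A=\{s\mid\forall u\,(B(s,u)\to\sg(u))\wedge\forall r\,(C(s,r)\to\wf(r))\}.\]
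An object is \emph{almost negative} if it is an almost closed subobject of some sheaf. A family $A\to I$ is almost negative if it is so in $\cE/I$.
\end{definition}

There is no restriction on $B$ and $C$. The name is borrowed from the almost negative formulas of arithmetic \cite[\S3.2]{Tro73}, which play a similar r\^ole in number realisability.

\subsection{Closure properties}

If $Z\subseteq Z'$, then a relation on $Z$ is well-founded exactly when it is well-founded as a relation on $Z'$. In one direction, restrict a progressive predicate to $Z$ and note that all predecessors lie in $Z$. In the other, replace $U(x)$ by $x\in Z\to U(x)$. So the object $Z$ in Definition~\ref{def:an} can always be enlarged. It also follows that a subobject in a slice is almost closed exactly when it is so in $\cE$.

\begin{lemma}\label{lem:ac}
Closed subobjects are almost closed. Almost closed subobjects are preserved by pullback, binary intersection, universal quantification along any arrow, and composition.
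\end{lemma}

\begin{proof}
For closed $A$, let $B(s,u)$ say that $s\notin A$ and $u=\emptyset$, and let $C$ be empty. For pullback, pull back $B$ and $C$. For intersection, enlarge the two objects $Z$ to their sum and take unions. For $\forall_p$, take the images of $B$ and $C$ under $p\times\mathrm{id}$. Finally, the composite of $A'\subseteq A$ and $m\colon A\hookrightarrow S$ is $A\cap\forall_mA'$.
\end{proof}

\begin{proposition}\label{prop:closure}
In any topos, and hence in any slice:
\begin{enumerate}[(1)]
\item $N$ and all sheaves are almost negative.
\item If $A$ is almost negative, so are its closed subobjects and its identity family $A\to A\times A$.
\item If $A\to J$ is an almost negative family, with $J$ arbitrary, then $\prod_{j\in J}A_j$ is almost negative.
\item If $A$ and the family $A'\to A$ are almost negative, so is $\sum_{a\in A}A'_a$.
\item If $A$ is almost negative and $J\to A$ is arbitrary, the $W$-type $W_{a\in A}J_a$ is almost negative.
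\end{enumerate}
\end{proposition}

\begin{proof}
We use Fact~\ref{fact:sheaves} and Lemma~\ref{lem:ac} throughout. Write $m\colon A\hookrightarrow S$ and $A'\subseteq S'$ for the given embeddings in sheaves.

(1) The singleton map identifies $N$ with $\{u\in\Onn^N\mid\sg(u)\}$.

(2) A closed subobject of $A$ is almost closed in $S$. Since $A$ is separated, its diagonal is a closed subobject of the terminal object of $\cE/(A\times A)$.

(3) The object $\prod_jS_j$ is a sheaf. Its subobject $\prod_jA_j$ is obtained by pulling $A$ back along evaluation and quantifying over $J$.

(4) Let $S''$ be the total object of $\prod_mS'\to S$. This is a sheaf. Since $m$ is monic, the pullback of $S''$ along $m$ is $S'$. So both $S'\subseteq S''$ and $A'\subseteq S'$ are almost closed.

(5) First, the singleton map $A\to\Onn^A$ is almost closed. Indeed, $A$ is almost closed in its closure in $S$, and this is isomorphic under $A$ to its closure in $\Onn^A$.

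Let $L$ be the object of finite sequences $(a_0,j_0,a_1,\dots,j_{k-1},a_k)$ with $j_i\in J_{a_i}$. Identify a tree with its set of paths, as in the usual construction of $W$-types in a topos (cf.~\cite[\S3]{MP00}). The $W$-type then consists of those $t\subseteq L$ such that:
\begin{enumerate}[(a)]
\item initial segments of members of $t$ are in $t$;
\item there is exactly one $a$ with $(a)\in t$;
\item for each $p\in t$ ending in $a$ and each $j\in J_a$, there is exactly one $a'$ with $(p,j,a')\in t$;
\item one-step extension is a well-founded relation on $t$.
\end{enumerate}
Every such $t$ is closed, by induction on the length of paths. For suppose that $\neg\neg((p,j,a')\in t)$. Then $p\in t$, by (a) and induction. The element $a''$ given by (c) satisfies $\neg\neg(a''=a')$, so equals $a'$. Paths $(a)$ are treated in the same way using (b). The $W$-type is thus a subobject of $\Onn^L$. There (a) is a closed condition, (b) and (c) are almost closed by the first paragraph, and (d) is almost closed by definition.
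\end{proof}

\begin{examples}
The \emph{finite types}, generated from $N$ by products and exponentials, are almost negative. So are Cantor space, the object of regular Cauchy sequences of rationals, the Brouwer ordinals, and $N^J$ for every object $J$.
\end{examples}

\subsection{The free topos with choice}

For types $X,Z$ and a variable $s$ of type $\pow X$, let $A_{B,C}(s)$ be the formula
\[
\forall x\,(\neg\neg s(x)\to s(x))\wedge\Bigl(\forall u\,(B(s,u)\to\sg(u))\wedge\forall r\,(C(s,r)\to\wf(r))\Bigr),
\]
where $B$ and $C$ are now variables of the appropriate relation types.

\begin{proposition}\label{prop:normal}
For each almost negative family $A\to I$ of $\cF_T$ there are types $X,Z$ and a formula $\kappa(B,C)$ such that $\AC(A)$ is equivalent over $T$ to the scheme
\begin{equation}\label{eq:ac}
\forall B\,\forall C\,\bigl(\kappa(B,C)\to\Ch_Y(A_{B,C})\bigr)\qquad(Y\text{ any type}).
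\end{equation}
\end{proposition}

\begin{proof}
Let $A$ be almost closed in the sheaf $S\to I$, and embed the object $S$ in a type $X$. The maps $S_i\to\Onn^X$ sending $s$ to $\{x\mid\neg\neg(x=s)\}$ form a monomorphism of sheaves over $I$, which is therefore closed. So $A$ is almost closed in $I\times\Onn^X$. Enlarging $Z$ to a type, we obtain $A_i\cong A_{B_i,C_i}$ for definable families $B_i,C_i$. Let $\kappa(B,C)$ be $\exists i{\in}I\,(B=B_i\wedge C=C_i)$.
\end{proof}

\begin{definition}\label{def:theory}
A \emph{choice extension} of $\IHOL$ is a theory obtained by adding any collection of the following:
\begin{enumerate}[(1)]
\item schemes $\AC(A)$, for almost negative families $A$ of $\cF$;
\item the scheme $\DC$;
\item \emph{well-foundedness axioms}: sentences $\forall r\,(\psi(r)\to\wf(r))$, with $\psi$ arbitrary.
\end{enumerate}
We write $T_{\ch}$ for the theory with all the schemes in (1) and (2), and $\cF_{\ch}$ for its syntactic topos.
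\end{definition}

The family $A_{B,C}$, indexed by all pairs $(B,C)$, is almost negative in $\cF$. So by Proposition~\ref{prop:normal}, every almost negative family of $\cF_{\ch}$ itself is internally projective.

\begin{examples}\label{ex:wf}
Clause (3) covers several familiar principles.
\begin{enumerate}[(1)]
\item A negated sentence $\neg\psi$ is equivalent to ``if $\psi$, then the total relation on $N$ is well-founded''.
\item For decidable $U\subseteq N$, the statement $\exists n\,U(n)$ is equivalent to well-foundedness of $\{(n+1,n)\mid\forall m{\le}n\ \neg U(m)\}$. So Markov's principle is equivalent to a well-foundedness axiom.
\item Decidable bar induction says that the tree of sequences that have not yet met a decidable bar is well-founded.
\end{enumerate}
\end{examples}

\section{Realisability with witnesses}\label{sec:real}

A \emph{fragment} consists of a finite set of types and a finite set of formulas $\varphi(\vec x;\vec z)$, each with its free variables divided into two lists. We require the set of types to be closed under components, to contain $N$ and $\pow N$, and to contain the types of $\vec z$ and of $\{\vec x\mid\varphi\}$ for each of the formulas.

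\begin{convention}
We fix a fragment. The definitions below are made inside $\IHOL$, relative to it. A statement about a formula or derivation is asserted for every fragment containing the finitely many types and formulas needed in its proof, and says that something is provable in $\IHOL$ or in the theory named. Recursions and inductions on types, formulas and derivations take place in the metatheory.
\end{convention}

\subsection{Programs}

\emph{Programs} are given by the grammar
\begin{align*}
t::={}&v\mid[x]\mid\lambda v.t\mid t\,t\mid\pair{t,t}\mid\pr_0t\mid\pr_1t\mid\suc\,t\mid\rec(t,t,t)\\
&\mid\set_\varphi(t,\dots,t)\mid\gra_{X,Y}(t,t)\mid\num\,t.
\end{align*}
There is an \emph{atom} $[x]$ for every element $x$ of every type of the fragment, tagged with its type. There is an instruction $\set_\varphi$ for each formula of the fragment, and an instruction $\gra_{X,Y}$ whenever $\pow X$ and $\pow(X\times Y)$ belong to the fragment. Programs are finite trees with labels in a finite sum of types, so they form an object of $\cF$.

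The \emph{values} are the atoms, the closed programs $\lambda v.t$, and pairs of values. They form an object $D$.

\begin{definition}\label{def:eval}
\emph{Evaluation} is the least relation $t\ev a$ between closed programs and values satisfying the following rules.
\begin{enumerate}[(1)]
\item Atoms and abstractions evaluate to themselves. If $t\ev\lambda v.t''$, $t'\ev a$ and $t''\{a/v\}\ev b$, then $t\,t'\ev b$.
\item If $t\ev a$ and $t'\ev a'$, then $\pair{t,t'}\ev\pair{a,a'}$. If $t\ev\pair{a_0,a_1}$, then $\pr_it\ev a_i$.
\item If $t\ev[n]$, then $\suc\,t\ev[n+1]$. If $t\ev[0]$ and $t'\ev a$, or if $t\ev[n+1]$ and $t''\,[n]\,\rec([n],t',t'')\ev a$, then $\rec(t,t',t'')\ev a$.
\item If $t_i\ev[z_i]$ for each $i$, then $\set_\varphi(\vec t\,)\ev[\{\vec x\mid\varphi(\vec x;\vec z)\}]$.
\item Let $A\subseteq X$, and let $G$ be the graph of a function $g\colon A\to Y$. If $t\ev[A]$, and $t'\,[x]\ev[g(x)]$ for all $x\in A$, then $\gra_{X,Y}(t,t')\ev[G]$.
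\item If $t\ev[u]$ and $\sg(u)$, then $\num\,t\ev[n_u]$.
\end{enumerate}
\end{definition}

The rules are monotone, so the least relation exists and admits induction and inversion. Every value evaluates to itself.

\begin{lemma}\label{lem:det}
If $t\ev a$ and $t\ev b$, then $a=b$.
\end{lemma}

\begin{proof}
Use induction on $t\ev a$ and inversion on $t\ev b$. The outermost constructor of $t$ determines the rule, except for $\rec$, where the value of the first argument does. In each case the induction hypothesis identifies the intermediate values in turn. In rule (5), it shows that the two functions have the same domain and the same values, so their graphs are equal by extensionality.
\end{proof}

Call a program \emph{guarded} if each occurrence of $\num$ in it lies inside an argument of some $\gra$. A \emph{pure} program is a guarded program, written out in the metatheory, whose only atoms are numerals. A pure program is a finite piece of syntax, and so is definable in $\IHOL$.

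For guarded $t$, obtain $|t|$ by replacing with $[0]$ each outermost subprogram that is an atom of relation type or begins with $\set$ or $\gra$. Then $|t|$ is a term of an ordinary $\lambda$-calculus with numerals. Write $\ev_0$ for evaluation of such terms by rules (1)--(3). These rules are finitary, so $\ev_0$ is a $\Sigma^0_1$ relation on G\"odel numbers.

\begin{lemma}\label{lem:erase}
If $t$ is guarded and $t\ev a$, then $a$ is guarded and $|t|\ev_0|a|$.
\end{lemma}

\begin{proof}
Use induction on $t\ev a$. Substitution of guarded values preserves guardedness and commutes with $|{-}|$, which deals with rules (1)--(3). In rules (4) and (5), both $|t|$ and $|a|$ are $[0]$. In rule (6), $t$ is not guarded.
\end{proof}

\subsection{Enriched types}

A \emph{realiser} is an inhabited subset $\alpha\subseteq D$. We identify a value with its singleton. Given a program $t(v_1,\dots,v_k)$ and realisers $\alpha_i$, say that $t(\vec\alpha)$ is \emph{defined} if $t(\vec a)$ evaluates for all choices of $a_i\in\alpha_i$. In that case $t(\vec\alpha)$ denotes the realiser consisting of the resulting values. This explains expressions such as $\alpha\beta$ and $\pr_0\alpha$. Any assertion about such an expression includes the assertion that it is defined.

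Running a compound program gives a subset of what we get by running its parts independently. For example,
\begin{equation}\label{eq:sub}
(t\,t')(\vec\alpha)\subseteq t(\vec\alpha)\,t'(\vec\alpha)
\end{equation}
whenever the right side is defined.

\begin{definition}
For each type $X$ of the fragment we define an object $X^*$ of \emph{enriched elements}, with a map $x\mapsto x^\circ$ to $X$. Put $N^*=N$ and $n^\circ=n$. An enriched element of $\pow(X_1\times\dots\times X_k)$ is a pair $R=(R^\circ,\rho)$, where $R^\circ$ is an element of that type and $\rho$ is a relation between realisers and tuples $\vec y\in X_1^*\times\dots\times X_k^*$. We require that $\rho(\alpha,\vec y)$ imply $R^\circ(\vec y^{\,\circ})$, and also $\rho(\alpha',\vec y)$ for every realiser $\alpha'\subseteq\alpha$.
\end{definition}

Every element of $X$ has an enrichment, since we may take $\rho$ empty. Programs contain no enriched elements, so the definition is not circular.

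For a formula $\varphi$ with enriched parameters, let $\varphi^\circ$ be the statement obtained by replacing each parameter $x$ with $x^\circ$.

\begin{definition}\label{def:real}
The relation $\alpha\rz\varphi$ is defined as follows, where $R=(R^\circ,\rho)$.
\begin{align*}
\alpha&\rz\bot&&\text{never;}\\
\alpha&\rz m=n&&\text{iff }m=n;\\
\alpha&\rz R(\vec x)&&\text{iff }\rho(\pr_0\alpha,\vec y)\text{ and }\pr_1\alpha\rz\vec y=\vec x\text{ for some enriched }\vec y;\\
\alpha&\rz\varphi_0\wedge\varphi_1&&\text{iff }\pr_0\alpha\rz\varphi_0\text{ and }\pr_1\alpha\rz\varphi_1;\\
\alpha&\rz\varphi_0\vee\varphi_1&&\text{iff }\pr_0\alpha=[i]\text{ and }\pr_1\alpha\rz\varphi_i\text{ for some }i\in\{0,1\};\\
\alpha&\rz\varphi\to\psi&&\text{iff }\varphi^\circ\to\psi^\circ\text{, and }\alpha\beta\rz\psi\text{ for all }\beta\rz\varphi;\\
\alpha&\rz\forall x\,\varphi(x)&&\text{iff }\alpha\,[x^\circ]\rz\varphi(x)\text{ for all enriched }x;\\
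\alpha&\rz\exists x\,\varphi(x)&&\text{iff }\pr_0\alpha=[x^\circ]\text{ and }\pr_1\alpha\rz\varphi(x)\text{ for some enriched }x.
\end{align*}
\end{definition}

The equations in the third clause involve only atomic formulas of lower type than $R$. So we define the atomic cases by recursion on types, and then the general case by recursion on formulas. In the last clause, a single enriched witness must serve for all the values in $\alpha$.

\begin{lemma}\label{lem:truth}
If $\alpha\rz\varphi$, then $\varphi^\circ$ holds, and $\alpha'\rz\varphi$ for every realiser $\alpha'\subseteq\alpha$. If $\neg\varphi^\circ$ holds, every realiser realises $\neg\varphi$.
\end{lemma}

\begin{proof}
The first statement follows the recursion in Definition~\ref{def:real}. The case $R(\vec x)$ uses the two conditions on $\rho$, together with extensionality. The case $\forall$ uses the existence of enrichments. The other cases are immediate. The second statement follows, since $\varphi$ then has no realisers.
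\end{proof}

By this lemma, inclusions like \eqref{eq:sub} let us verify a program one step at a time. We shall usually do so without comment.

\subsection{Soundness for higher-order logic}

A sentence is \emph{realised} in $T$ if there is a closed pure program $t$ such that $T$ proves that the value of $t$ exists and realises it.

\begin{proposition}\label{prop:logic}
Suppose $\varphi_1,\dots,\varphi_k\vdash\psi$ is derivable in intuitionistic predicate logic, in the context of variables $\vec x$. Then there is a pure program $t$ such that, provably in $\IHOL$,
\[t([\vec x^{\,\circ}],\alpha_1,\dots,\alpha_k)\rz\psi\]
for all enriched $\vec x$ and all $\alpha_i\rz\varphi_i$.
\end{proposition}

\begin{proof}
Use induction on a natural deduction derivation. Hypotheses and object variables become program variables, and numerical terms are translated using $[0]$ and $\suc$. The introduction rules for $\wedge,\vee,\exists$ become pairing, and those for $\to,\forall$ become abstraction. The elimination rules for $\wedge$ become projections, and those for $\to,\forall$ become application. For $\bot$-elimination take $[0]$.

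If $t$ is the program for the major premise, the programs for $\exists$- and $\vee$-elimination are
\[(\lambda v.\lambda w.t')(\pr_0t)(\pr_1t)\quad\text{and}\quad
\rec(\pr_0t,\ \lambda w.t_0,\ \lambda v.\lambda v'.\lambda w.t_1)(\pr_1t),\]
where $t',t_0,t_1$ belong to the minor premises. Each verification is an instance of the relevant clause and of Lemma~\ref{lem:truth}. For $\to$-introduction we also need the implication to be true. The open hypotheses are realised, hence true, so this follows from the derivation itself.
\end{proof}

\begin{proposition}\label{prop:ihol}
Every axiom of $\IHOL$ is realised in $\IHOL$.
\end{proposition}

\begin{proof}
The axioms for numbers are realised by constant programs, since any realiser realises a true numerical equation. For induction, suppose $\alpha$ realises the antecedent. By induction on $n$, the values of $\rec([n],\pr_0a,\pr_1a)$ for $a\in\alpha$ exist and form a realiser of $U(n)$.

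Reflexivity, symmetry and transitivity of equality at every type follow by logic from the axioms for numbers. So Proposition~\ref{prop:logic} gives programs for them. These programs take the atoms of the elements concerned as additional inputs. A realised equation $y=x$ gives $[y^\circ]=[x^\circ]$, so it suffices to have the atom for one side. We suppress such inputs from now on.

For extensionality, let $\alpha\rz R(\vec x)$, with $\vec y$ as in the atomic clause, and let $\beta\rz\vec x=\vec x'$. From $\pr_1\alpha$ and $\beta$ compute a realiser of $\vec y=\vec x'$. Pairing $\pr_0\alpha$ with it realises $R(\vec x')$.

For each $\varphi$, the sequent $\varphi(\vec y),\,\vec y=\vec x\vdash\varphi(\vec x)$ follows from the axioms realised so far. We call its program \emph{transport}.

For comprehension, fix enriched $\vec z$. Let $R^\circ=\{\vec x\mid\varphi(\vec x,\vec z^{\,\circ})\}$, and let $\rho(\alpha,\vec y)$ mean $\alpha\rz\varphi(\vec y,\vec z)$. This is an enriched element by Lemma~\ref{lem:truth}, and $\set_\varphi$ computes $[R^\circ]$ from $[\vec z^{\,\circ}]$. Both directions of $R(\vec x)\leftrightarrow\varphi(\vec x,\vec z)$ are true. Given $\alpha\rz R(\vec x)$, transport $\pr_0\alpha$ along $\pr_1\alpha$ to realise $\varphi(\vec x,\vec z)$. Conversely, pair a realiser of $\varphi(\vec x,\vec z)$ with one of $\vec x=\vec x$.
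\end{proof}

\section{Choice results and applications}\label{sec:main}

\subsection{Realising the new axioms}

We start with well-foundedness, which is also needed for choice. It has one realiser that works whenever it is true.

\begin{lemma}\label{lem:wf}
There is a pure value $\mathsf w$ such that, provably in $\IHOL$, $\mathsf w\rz\wf(r)$ for every enriched $r$ with $\wf(r^\circ)$. Hence each well-foundedness axiom is realised in any theory containing it.
\end{lemma}

\begin{proof}
Put $f_h=\lambda g.\lambda v.\,h\,v\,(\lambda v'.\lambda w.\,g\,g\,v')$ and $\mathsf w=\lambda v_U.\lambda h.\lambda v.\,f_hf_h\,v$. Let $U$ be enriched. The implication in $\wf(r)$ is true of $U$. Suppose that
\[\eta\rz\forall x\,\bigl(\forall y\,(r(y,x)\to U(y))\to U(x)\bigr).\]
We show by induction on $z$ along $r^\circ$ that, for every enrichment $x$ of $z$, the values of $f_hf_h[z]$ for $h\in\eta$ exist and form a realiser of $U(x)$.

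Let $\gamma=\{\lambda v'.\lambda w.\,f_hf_h\,v'\mid h\in\eta\}$. If $r^\circ(y^\circ,z)$, then $U(y)$ is realised by the induction hypothesis, and so is true. Any realiser of $r(y,x)$ gives $r^\circ(y^\circ,z)$. Thus $\gamma\rz\forall y\,(r(y,x)\to U(y))$, and so $\eta\,[z]\,\gamma\rz U(x)$. The values of $f_hf_h[z]$ form a subset of this realiser.

For the last statement, if $\psi(r)$ is realised then it is true, and the axiom gives $\wf(r^\circ)$. So $\lambda v.\lambda w.\mathsf w$ realises the axiom.
\end{proof}

Next we describe the realisers of membership in an almost negative object. Fix enriched $B$ and $C$. Write $A(s)$ for $A_{B,C}(s)$, and $A^\circ\subseteq\pow X$ for the set defined by $A_{B^\circ,C^\circ}$.

\begin{definition}
Let $s\in A^\circ$. Its \emph{canonical enrichment} is $s^\sharp=(s,\rho)$, where $\rho(\alpha,x)$ means just $s(x^\circ)$. Let $K_s$ be the set of values $k$ such that
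\[k\,[u^\circ]\,\beta=[n_{u^\circ}]\quad\text{for all enriched $u$ and all }\beta\rz B(s^\sharp,u).\]
\end{definition}

This makes sense: such a $\beta$ gives $B^\circ(s,u^\circ)$, and hence $\sg(u^\circ)$. Each $K_s$ is inhabited, since it contains the \emph{oracle}
\[\mathsf o=\lambda v.\lambda w.\,\num\,v.\]

\begin{lemma}\label{lem:canon}
There are pure programs $\mathsf c,\mathsf q,\mathsf k$ with the following properties, provably in $\IHOL$. (We suppress the atoms of $B^\circ$, $C^\circ$ and $s$ among their inputs.)
\begin{enumerate}[(1)]
\item If $s\in A^\circ$, then $\mathsf c(K_s)\rz A(s^\sharp)$.
\item Let $s'$ be an enrichment of $s$, and let $\alpha\rz A(s')$. Then $s\in A^\circ$, $\mathsf q(\alpha)\rz s^\sharp=s'$, and $\mathsf k(\alpha)\subseteq K_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf i(v)$ pair $[0]$ with the program for reflexivity at $v$. Then $\mathsf i([x^\circ])\rz s^\sharp(x)$ whenever $s(x^\circ)$. Let $\mathsf d=\pair{[0],\lambda v.\lambda w.[0]}$. By Lemma~\ref{lem:truth}, $\pair{[n_{u^\circ}],\mathsf d}\rz\sg(u)$ whenever $\sg(u^\circ)$.

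(1) Put
\[\mathsf c(k)=\bigl\langle\lambda v.\lambda w.\,\mathsf i(v),\ \bigl\langle\lambda v.\lambda w.\pair{k\,v\,w,\mathsf d},\ \lambda v.\lambda w.\,\mathsf w\bigr\rangle\bigr\rangle.\]
The implications in the three conjuncts of $A(s^\sharp)$ are true, because $s\in A^\circ$. If $\neg\neg s^\sharp(x)$ is realised, then $\neg\neg s(x^\circ)$, so $s(x^\circ)$. This deals with the first conjunct. The second is realised by the definition of $K_s$. For the third, a realiser of $C(s^\sharp,r)$ gives $C^\circ(s,r^\circ)$, hence $\wf(r^\circ)$, and Lemma~\ref{lem:wf} applies.

(2) We have $s\in A^\circ$ by Lemma~\ref{lem:truth}. Put
\[\mathsf q(a)=\lambda v.\pair{\lambda w.\,(\pr_0a)\,v\,[0],\ \lambda w.\,\mathsf i(v)}.\]
Both directions of $s^\sharp(x)\leftrightarrow s'(x)$ are true, and if either side is realised then $s(x^\circ)$. In that case $[0]\rz\neg\neg s'(x)$, so $(\pr_0\alpha)[x^\circ][0]\rz s'(x)$, and also $\mathsf i([x^\circ])\rz s^\sharp(x)$. Thus $\mathsf q(\alpha)\rz s^\sharp=s'$.

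Let $\mathsf{tr}$ be transport for the formula $B({-},u)$, and put
\[\mathsf k(a)=\lambda v.\lambda w.\,\pr_0\bigl((\pr_0\pr_1a)\ v\ \mathsf{tr}(v,w,\mathsf q(a))\bigr).\]
If $\beta\rz B(s^\sharp,u)$, then $\beta'=\mathsf{tr}([u^\circ],\beta,\mathsf q(\alpha))$ realises $B(s',u)$. So $(\pr_0\pr_1\alpha)[u^\circ]\beta'$ realises $\sg(u)$. By Lemma~\ref{lem:truth} its first component is $[n_{u^\circ}]$. Hence $\mathsf k(a)\in K_s$ for every $a\in\alpha$.
\end{proof}

\begin{proposition}\label{prop:choice}
If $T$ contains the scheme \eqref{eq:ac} for a given $\kappa$, then every instance of that scheme is realised in $T$.
\end{proposition}

\begin{proof}
Work in $T$. The two outer implications of the instance are true by assumption. So suppose we are given enriched $B,C,R$, a realiser of $\kappa(B,C)$, and
\[\eta\rz\forall s\,\bigl(A(s)\to\exists y\,R(s,y)\bigr).\]
We must find an enriched $G$, and compute its atom and realisers of its two properties.

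\emph{The witness.} For $s\in A^\circ$, put $\theta_s=\eta\,[s]\,\mathsf c(K_s)$. By Lemma~\ref{lem:canon}(1) this realises $\exists y\,R(s^\sharp,y)$. So there is $y\in Y^*$ with
\begin{equation}\label{eq:theta}
\pr_0\theta_s=[y^\circ]\quad\text{and}\quad\pr_1\theta_s\rz R(s^\sharp,y).
\end{equation}
Since $\kappa(B^\circ,C^\circ)$ is true, we may use choice over $A^\circ$ with values in the object $Y^*$. This gives a function $s\mapsto y_s$ satisfying \eqref{eq:theta}. Let $G^\circ$ be the graph of $s\mapsto y_s^\circ$. Enrich it by letting $\rho(\alpha,s',y)$ mean that $(s',y)$ is the pair $(s^\sharp,y_s)$ for some $s\in A^\circ$.

\emph{Its atom.} A $\set$ instruction computes $[A^\circ]$ from $[B^\circ]$ and $[C^\circ]$. Since $\mathsf o\in K_s$ for all $s\in A^\circ$, equation \eqref{eq:theta} gives
\[\gra\bigl([A^\circ],\ \lambda v.\,\pr_0(e\,v\,\mathsf c(\mathsf o))\bigr)\ev[G^\circ]\]
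for every $e\in\eta$. This is the only place where our program uses $\num$, and the use is guarded.

\emph{Single-valuedness.} The statement $\sv(G^\circ)$ is true. Let $\alpha\rz G(s',y)$. Then $\pr_1\alpha$ realises $s^\sharp=s'\wedge y_s=y$ for some $s\in A^\circ$, and Lemma~\ref{lem:truth} forces $s=s'^\circ$. A realiser of $G(s',y')$ therefore yields a realiser of $y_s=y'$ for the same $s$. Symmetry and transitivity now compute a realiser of $y=y'$.

\emph{Totality.} For every $s\in A^\circ$ we have $G^\circ(s,y_s^\circ)$ and $R^\circ(s,y_s^\circ)$, so the required implication is true. Let $\alpha\rz A(s')$, and put $s=s'^\circ$. Compute
\[\theta=\eta\,[s]\,\mathsf c(\mathsf k(\alpha)).\]
By Lemma~\ref{lem:canon}(2), $\theta\subseteq\theta_s$. So $\pr_0\theta=[y_s^\circ]$ and $\pr_1\theta\rz R(s^\sharp,y_s)$. Transport along $\mathsf q(\alpha)$ gives a realiser of $R(s',y_s)$. From $\mathsf q(\alpha)$ and reflexivity we realise $s^\sharp=s'\wedge y_s=y_s$, and pairing $[0]$ with this realises $G(s',y_s)$. Together these realise $\exists y\,(G(s',y)\wedge R(s',y))$.
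\end{proof}

\begin{proposition}\label{prop:dc}
If $T$ contains $\DC$, then every instance of $\DC$ is realised in $T$.
\end{proposition}

\begin{proof}
Fix enriched $U,R,x_0$. The main implication is true. Suppose that $\alpha\rz U(x_0)$ and $\eta\rz\forall x\,(U(x)\to\exists y\,(U(y)\wedge R(x,y)))$. Put
\[\tau_n=\rec\bigl([n],\ \pair{[x_0^\circ],\pair{\alpha,[0]}},\ \lambda v.\lambda w.\,\eta\,(\pr_0w)(\pr_0\pr_1w)\bigr).\]
Let $Q$ be the object of pairs $(n,x)$, with $x$ enriched, such that $\tau_n$ is defined, $\pr_0\tau_n=[x^\circ]$ and $\pr_0\pr_1\tau_n\rz U(x)$. Then $(0,x_0)\in Q$. If $(n,x)\in Q$, then
\[\tau_{n+1}\subseteq\eta\,[x^\circ]\,(\pr_0\pr_1\tau_n),\]
so there is $y$ with $(n+1,y)\in Q$ and $\pr_1\pr_1\tau_{n+1}\rz R(x,y)$. Dependent choice on $Q$ gives enriched elements $x_n$ with $(n,x_n)\in Q$ and $\pr_1\pr_1\tau_{n+1}\rz R(x_n,x_{n+1})$.

Let $G^\circ$ be the graph of $n\mapsto x_n^\circ$, and let $\rho(\beta,n,x)$ mean that $x$ is $x_n$. A $\set$ instruction computes the atom of the full subset of $N$. Since $\pr_0\tau_n=[x_n^\circ]$, a $\gra$ instruction then computes $[G^\circ]$. Single-valuedness is realised as in Proposition~\ref{prop:choice}, and $G(n,x_n)$ is realised using reflexivity. The remaining data for the last conjunct are read off $\tau_n$ and $\tau_{n+1}$.
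\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Let $T$ be a choice extension of $\IHOL$. Every sentence provable in $T$ is realised in $T$, relative to any sufficiently large fragment.
\end{theorem}

\begin{proof}
Put the choice schemes in the form \eqref{eq:ac}. A proof uses finitely many axioms. Relative to a large enough fragment, these are all realised, by Lemma~\ref{lem:wf} and Propositions~\ref{prop:ihol}, \ref{prop:choice} and~\ref{prop:dc}. Now apply Proposition~\ref{prop:logic}.
\end{proof}

The verification uses choice with values in $Y^*$, which need not belong to the fragment. This causes no regress: that instance is used in reasoning about the program, and does not itself have to be realised.

\subsection{Projectivity theorems}

\begin{theorem}\label{thm:ep}
Let $T$ be a choice extension of $\IHOL$. Then $1$ is projective in $\cF_T$; that is, $T$ has the existence property. The natural numbers object is projective too.
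\end{theorem}

\begin{proof}
Suppose $T$ proves the sentence $\exists x\,\varphi(x)$, and let the pure program $t$ realise it. Since $t$ is definable, so is the predicate
\[\delta(x):\equiv\ \pr_0t\ev[x].\]
By the clause for $\exists$ and Lemma~\ref{lem:truth}, $T$ proves that some $x$ satisfies both $\delta$ and $\varphi$. By Lemma~\ref{lem:det}, at most one $x$ satisfies $\delta$.

In the same way, if $t$ realises $\forall n\,\exists x\,\varphi(n,x)$, then $\pr_0(t\,[n])\ev[x]$ defines a choice function for $\varphi$.
\end{proof}

Recall that $T$ is \emph{$\Sigma^0_1$-sound} if all $\Sigma^0_1$ sentences that it proves are true.

\begin{theorem}\label{thm:dp}
Every $\Sigma^0_1$-sound choice extension $T$ of $\IHOL$ has the numerical existence property, and hence the disjunction property.
\end{theorem}

\begin{proof}
Suppose $T$ proves the sentence $\exists n\,\varphi(n)$, and let the pure program $t$ realise it. Since $t$ is guarded, Lemma~\ref{lem:erase} gives
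\[T\vdash\exists n\,\bigl(|\pr_0t|\ev_0[n]\ \wedge\ \varphi(n)\bigr).\]
By $\Sigma^0_1$-soundness, $|\pr_0t|$ really evaluates to some numeral $[m]$. Then $\IHOL$ proves that it does so, and proves that evaluation is deterministic. Hence $T\vdash\varphi(\bar m)$. For the disjunction property, apply this to $\exists n\,((n=0\to\varphi)\wedge(n\neq0\to\psi))$.
\end{proof}

\begin{corollary}\label{cor:topos}
In $\cF_{\ch}$, the terminal object is an indecomposable projective, and every global element of $N$ is a numeral. Every almost negative object is both internally and externally projective.
\end{corollary}

\begin{proof}
The theory $T_{\ch}$ holds in $\mathrm{Set}$, so both theorems apply. If $A$ is internally projective, the object of sections of an epimorphism onto $A$ covers $1$, and so has a global element.
\end{proof}

\begin{corollary}\label{cor:logic}
Extend $\IHOL$ by the axiom of choice, with arbitrary codomain, over any collection of finite types. The resulting theory has the existence, numerical existence and disjunction properties.

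The same holds for choice over any collection of families generated from $N$ and sheaves by $\Sigma$, $\Pi$, $W$ and identity types. It remains true after adding any of dependent choice, Markov's principle, decidable bar induction, and negated sentences true in $\mathrm{Set}$.
\end{corollary}

\begin{proof}
These theories are choice extensions, by Proposition~\ref{prop:closure} and Examples~\ref{ex:wf}, and they hold in $\mathrm{Set}$.
\end{proof}

The uniqueness clause in $\sg$ cannot be dropped from Definition~\ref{def:an}, nor can ``almost negative'' be weakened to ``separated''. A version of Diaconescu's argument \cite{Dia75} shows both.

\begin{proposition}
Let $A=\{u\in\Onn^N\mid\exists n\,u(n)\}$. No consistent recursively axiomatised theory containing $\AC(A)$ has the disjunction property.
\end{proposition}

\begin{proof}
Work in such a theory $T$, and choose $f\colon A\to N$ with $f(u)\in u$ for all $u$. Given a proposition $p$, put $u_i=\{n\le1\mid n=i\vee\neg p\}$ for $i=0,1$. Both sets lie in $A$. If $f(u_0)=f(u_1)$, then $\neg p$. Otherwise $u_0\ne u_1$, and so $\neg\neg p$. Thus $T\vdash\forall p\,(\neg p\vee\neg\neg p)$.

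Take recursively inseparable recursively enumerable sets $E,E'$ that are provably disjoint. With the disjunction property, $T$ would prove $\neg(\bar n\in E)$ or $\neg\neg(\bar n\in E)$ for each $n$. Searching for these proofs would separate $E$ from $E'$ recursively.
\end{proof}

\subsection{Comparison with the gluing proofs}

For $T=\IHOL$, the second statement of Theorem~\ref{thm:ep} is Makkai's theorem, and its proof needs only Section~\ref{sec:real}. The rule of dependent choice of \cite{FLS26} follows too. In the proof of Proposition~\ref{prop:dc}, induction alone shows that for each $n$ some $(n,x)$ lies in $Q$, and this suffices to define the underlying sequence.

Both arguments begin by passing to a finite part of the logic. In \cite{FLS26} one bounds the rank, builds the free topos of that rank internally, and chooses witnesses with least G\"odel number. A reflection theorem then turns these into actual elements. Here the $\set$ instructions take the place of reflection, and determinism takes the place of minimisation. No provability predicate is needed. The gluing proof gives more information about internal free structures. The advantage of programs is that a new operation, here $\gra$, can be added by adding one rule.

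\subsection{History and related work}

The existence property for higher-order systems goes back to Friedman \cite{Fri73}; Freyd's categorical proof is presented in \cite{LS86}. The closest predecessor of Theorem~\ref{thm:ep} is the work of Friedman and \v{S}\v{c}edrov \cite{FS83} on dependent choice. Rathjen \cite{Rat08} proves the disjunction and numerical existence properties for CZF and IZF with countable choice, dependent choice or the presentation axiom.

For arithmetic in finite types, where there are no power objects, choice is handled by modified realisability and its variant with truth \cite{Tro73,Tro98}. In set theory, Frittaion and Rathjen \cite{FR21} realise choice between finite types, and Frittaion, Nemoto and Rathjen \cite{FNR23} prove closure under the corresponding rule. In these results the codomain is a finite type too. The axioms of Corollary~\ref{cor:logic} include the topos counterparts of Aczel's $\Pi\Sigma$ and $\Pi\Sigma WI$ choice principles \cite{Acz82,Acz86}.

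Each ingredient of our interpretation has a history. Enriched elements and the atomic clause follow the realisability models of Friedman and McCarty \cite{Fri73,McC84}, in the form with truth used by Rathjen \cite{Rat05}. Realisers that compute with actual sets appear in work of Tharp \cite{Tha71} and Rathjen \cite{Rat12}. The $\gra$ instruction is modelled on Kleene's scheme S8 \cite{Kle59}. Inhabited sets of programs as realisers come from van Oosten's work on extensional realisability \cite{vO97}; see also \cite{HvO03}. What we add is the combination: programs carry the true part of each witness, while the enrichment stays hidden, so that full comprehension and choice at higher types can be realised together.

The theorem of \cite{FS83} also covers set theory with Replacement, and we have not extended ours that far. The proof does not transfer directly, since the atoms would form a proper class. We also leave open exactly which choice axioms are compatible with the existence and disjunction properties.

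\end{document}
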